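\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf The Complexity of Proportional Representation in\\ Temporal Voting with Ranked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal voting with ranked preferences, fixed-rank proportional justified representation (fixed-rank-PJR) asks for one sequence of winners that is proportional at every common cutoff. Hazon, Schmerler, and Teh gave an exponential-time rule that always finds such a sequence, and asked whether polynomial time suffices. We show that it suffices with any constant slack, but not without slack. For every fixed $\varepsilon>0$, a randomized algorithm with polynomial expected running time protects all groups that exceed the required size by a factor of $1+\varepsilon$. The exact axiom, in contrast, needs time $N^{(\log N)^{1-o(1)}}$ on inputs of size $N$ under the Exponential Time Hypothesis. We also extend the existence theorem to the stronger Droop quota, where finding a sequence is NP-hard. Finally, we give a polynomial-time online rule for weak proportionality for solid coalitions, which the same authors also asked for.
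\end{abstract}

\section{Introduction}
Consider a department that invites one speaker each week and lets its members rank the available names. Some members may share a favorite in only a few weeks, while others share an acceptable third choice throughout the year. A proportional schedule should serve both groups, according to their sizes and to how often they agree. The rankings do not say how many names a member finds acceptable, so the schedule should be proportional wherever this line is drawn.

Hazon, Schmerler, and Teh~\cite{HST} formalize this requirement as \emph{fixed-rank-PJR}. For each cutoff $r$, every voter is taken to approve her first $r$ candidates, and one sequence of winners must satisfy proportional justified representation (PJR) for all these approval profiles. They prove that such a sequence always exists. Their rule examines all $2^n$ groups of voters, and their first open question is whether a polynomial-time rule exists.

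The difficulty lies in two competing priorities. A voter's share should go first to the groups she joins at small cutoffs, whereas a round should go first to the groups that agree rarely. The rule of~\cite{HST} reconciles the two by postponing the choice of rounds. This requires groups that agree in many rounds at once, and such groups are hard to find. We show that a constant number of random rounds per group is enough for an arbitrarily good approximation, and that the difficulty is real for the exact axiom.

\subsection{Our Results}
Table~\ref{tab:results} summarizes the results on fixed-rank-PJR.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\hline
\textbf{Size condition} & \textbf{Existence} & \textbf{Finding a sequence}\\
\hline
$|S|\geq(1+\varepsilon)\ell n/k$ & \cite{HST} & Polynomial expected time; Theorem~\ref{thm:ptas}.\\
$|S|\geq\ell n/k$ (Hare) & \cite{HST} & Not polynomial under ETH; Theorem~\ref{thm:hare}.\\
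$|S|>\ell n/(k+1)$ (Droop) & Proposition~\ref{prop:droop} & NP-hard; Theorem~\ref{thm:droop}.\\
\hline
\end{tabular}
\caption{Guaranteeing $\ell$ represented rounds, at every cutoff, to each group $S$ that agrees in $k$ rounds and meets the size condition.}
\label{tab:results}
\end{table}

\paragraph{Existence and approximation (Section~\ref{sec:positive}).}
The existence theorem of~\cite{HST} extends to the Droop quota. For every fixed $\varepsilon>0$, fixed-rank-PJR can be achieved within a factor of $1+\varepsilon$ in polynomial expected time. The algorithm is randomized, but its output always meets the guarantee.

\paragraph{Hardness of the exact axiom (Section~\ref{sec:hardness}).}
Under the Exponential Time Hypothesis (ETH), no polynomial-time rule satisfies fixed-rank-PJR. This answers the question of~\cite{HST} in the negative. For the Droop quota, the same conclusion needs only $\mathrm P\neq\mathrm{NP}$. These results concern finding a sequence that is known to exist, so they do not follow from the hardness of verification.

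\paragraph{Solid coalitions (Section~\ref{sec:psc}).}
The other exponential-time guarantee in~\cite{HST} is an online rule for the solid-coalition axiom rank-wPSC. There, a polynomial-time rule needs a common single-crossing order. We remove this assumption.

\subsection{Related Work}
\paragraph{Temporal voting with approval ballots.}
Bulteau et al.~\cite{BHPRT} introduced temporal PJR. For a single approval profile, Chandak, Goel, and Peters~\cite{CGP} achieve it in polynomial time, and Teh~\cite{Teh} does so even for full justified representation. Our lower bounds therefore come from handling all cutoffs together. The idea of reserving rounds first and assigning them later is due to Elkind et al.~\cite{EOPT}, and was extended to all cutoffs in~\cite{HST}.

\paragraph{Ranked preferences.}
In multi-winner voting, proportionality at every cutoff is achievable in polynomial time by spending budgets in increasing order of cutoffs~\cite{AL,BP}. We use the same order. For solid coalitions, Aziz et al.~\cite{ALPPR} introduced the refinement of nested candidate sets, which Kwacz, Papasotiropoulos, and Skowron~\cite{KPS} study under feasibility constraints. A recent committee-monotone rule~\cite{Ties} keeps budgets for all levels along a chain of refinements. Section~\ref{sec:psc} uses this device for rankings that change between rounds.

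\paragraph{Hardness of satisfying axioms.}
Finding a proportional committee is known to be hard for full justified representation with additive utilities~\cite{BRT}, and for the Droop core+~\cite{Core}. Our Hare reduction borrows two classical tools: bundles of square-root size, as in the birthday repetition of Aaronson, Impagliazzo, and Moshkovitz~\cite{AIM}, and von Neumann's majority layers for computing with faulty gates~\cite{vN}. The random options in our algorithm resemble those in multiple-choice hashing~\cite{FPSS}.

\section{Preliminaries}
We use the model of~\cite{HST}. The voters are $V=[n]$, the set $C$ has $m$ candidates, and $T=\{1,\dots,|T|\}$ is the set of rounds. Every voter strictly ranks $C$ in every round. A \emph{sequence} $W$ names a winner $w^j\in C$ for each round $j$. At \emph{cutoff} $r\in[m]$, a voter approves her first $r$ candidates of each round. A \emph{group} is a nonempty set of voters. It \emph{agrees} in round $j$ if some candidate is approved by all its members, and it is \emph{represented} in round $j$ if some member approves $w^j$.

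\begin{definition}
A sequence satisfies \emph{fixed-rank-PJR} if the following holds at every cutoff and for every integer $\ell\geq1$: each group $S$ that agrees in $k>0$ rounds and has $|S|\geq\ell n/k$ is represented in at least $\ell$ rounds. This size condition is the \emph{Hare quota}. For the \emph{Droop quota}, it is replaced by $|S|>\ell n/(k+1)$. For fixed-rank-PJR \emph{within a factor of $1+\varepsilon$}, it is replaced by $|S|\geq(1+\varepsilon)\ell n/k$.
\end{definition}

\paragraph{Tickets.}
A \emph{ticket} has a cutoff, a set of rounds called its \emph{options}, and a candidate for each option. Voters pay at most one unit for it in total. Every payer must approve each of the ticket's candidates, in the corresponding round and at the ticket's cutoff. An \emph{assignment} gives the tickets distinct options, selects their candidates there, and fills the other rounds arbitrarily. Approval sets grow with the cutoff, which gives the following fact.

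\begin{lemma}\label{lem:ticket}
If a group pays more than $\ell-1$ units for tickets of cutoff at most $r$, then every assignment represents it in at least $\ell$ rounds at cutoff $r$.
\end{lemma}

A ticket is \emph{confined} to $B\subseteq T$ if all its options lie in $B$. By Hall's theorem, an assignment exists exactly when each $B$ confines at most $|B|$ tickets.

\section{Existence and Approximation}\label{sec:positive}
We first prove existence for the Droop quota, by restating the two-stage argument of~\cite{HST} in terms of payments. We then make this argument efficient at the cost of a factor of $1+\varepsilon$.

\subsection{The Droop Quota}
\begin{proposition}\label{prop:droop}
Every profile admits a sequence satisfying fixed-rank-PJR with the Droop quota.
\end{proposition}
\begin{proof}
Process the cutoffs in increasing order. Suppose that a group $S$ agrees in $k>0$ rounds at the current cutoff and has paid less than $(k+1)|S|/n-1$ so far. Create a ticket of \emph{type} $k$ with these rounds as options. The members of $S$ can pay one unit for it so that every payer's total stays below $(k+1)/n$. Repeat until no such group remains, and move to the next cutoff.

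Fix $k$. By considering a voter's last payment for a ticket of type at most $k$, we see that she pays less than $(k+1)/n$ for all such tickets. There are thus at most $k$ of them. Hence the process stops, and the tickets can be assigned greedily in increasing order of type. Lemma~\ref{lem:ticket} gives the claim.
\end{proof}

\subsection{A Polynomial-time Approximation Scheme}
\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1]$, there is a randomized algorithm that always returns a sequence satisfying fixed-rank-PJR within a factor of $1+\varepsilon$. Its expected running time is $(m|T|)^{O(1/\varepsilon^5)}\cdot\mathrm{poly}(n)$.
\end{theorem}

The algorithm has three phases. The first buys tickets with constantly many random options. The second discards a few tickets, so that the others can be assigned with room to spare. The third uses this room to compensate the voters whose tickets were discarded. Put
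\[
q=\lceil8/\varepsilon\rceil,\qquad \delta=1/q,\qquad \lambda=(1-\delta)^3,\qquad \gamma=1/(5q^4),\qquad c=120q^5.
\]
Since $\delta\leq1/8$, we have $\lambda(1+\varepsilon)\geq(1-3\delta)(1+8\delta)\geq1+\delta$.

\paragraph{Phase 1: buying.}
Every ticket gets a \emph{type} $k\in[|T|]$. A voter's \emph{$k$-budget} is $\lambda k/n$ minus her payments for tickets of type at most $qk$, or zero if this is negative. Process the cutoffs in increasing order. For the current cutoff and a type $k$, define \emph{good} tuples of rounds as follows, with repetitions allowed.
\begin{itemize}
\item A tuple $(j_1,\dots,j_c)$ is good if there are candidates $a_1,\dots,a_c$ such that the voters who approve $a_p$ in round $j_p$ for all $p$ have a total $k$-budget of at least one.
\item A shorter tuple is good if it has at least $k$ good extensions by one round.
\end{itemize}
While the empty tuple is good for some $k$, extend it $c$ times, each time drawing a good extension uniformly at random. Create a ticket of type $k$ with the drawn rounds as options, and charge one unit to the $k$-budgets of the voters above, in order of index.

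\paragraph{Phase 2: discarding.}
Make $q$ copies of each ticket, and give each round capacity $q-1$. Scan the copies in increasing order of type. Accept a copy if it and the copies accepted so far can be matched to their options within the capacities. Discard every ticket with a rejected copy. If, for some $k$, more than $q\gamma k$ tickets of type at most $k$ are discarded, restart the algorithm.

\paragraph{Phase 3: compensating.}
Call a round \emph{open} if the current tickets still have an assignment after adding a ticket whose only option is this round. Run one \emph{stage} for each $k=1,2,4,\dots$ with $k\leq|T|$. At the start of stage $k$, set each voter's budget to her payments for discarded tickets of type at most $2qk$. Then process the cutoffs in increasing order. While the approvers of some candidate in some open round have a total budget of at least $\delta$, create a ticket for this candidate and round, and charge them $\delta$. After the last stage, return an assignment.

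\begin{lemma}\label{lem:packing}
For every real $x\geq0$, Phase~1 creates at most $(1-\delta)^2x$ tickets of type at most $x$.
\end{lemma}
\begin{proof}
Let $f(x)$ be what a fixed voter pays for these tickets. Consider her last positive payment, if any, for a type $k\in(x/q,x]$. As $qk>x$, her payments for types at most $x$ then total at most $\lambda k/n\leq\lambda x/n$. Her later payments for such types are all for types at most $x/q$. Hence $f(x)\leq\lambda x/n+f(x/q)$. Since $f$ vanishes below one, $f(x)\leq\lambda x/((1-\delta)n)$. Summing over the voters proves the bound.
\end{proof}

The next lemma says that the random options almost satisfy Hall's condition, even though each ticket depends on all earlier draws.

\begin{lemma}\label{lem:spread}
With probability at least $1/2$, the following holds after Phase~1 for all $k$ and all $B\subseteq T$: at most $(1-\delta)|B|+\gamma k$ tickets of type at most $k$ are confined to $B$.
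\end{lemma}
\begin{proof}
Call a ticket of type $k'$ \emph{wide} for $B$ if $|B|<(1-\delta)k'$. By Lemma~\ref{lem:packing}, at most $(1-\delta)|B|$ tickets are not wide. It remains to bound the confined wide tickets.

Fix $k$, and number the at most $k$ tickets of type at most $k$ in order of creation. Fix a set $I\subseteq[k]$ of $s=\lceil\gamma k\rceil$ indices, and follow the $cs$ draws of these tickets. A draw for a ticket of type $k'$ \emph{succeeds} if its round differs from all earlier draws of $I$, or if those already contain at least $(1-\delta)k'$ distinct rounds. Draws of tickets that are never created also count as successes. Each actual draw is uniform on at least $k'$ rounds, so it succeeds with probability at least $\delta$ given the past. The number of successes therefore dominates a binomial variable with mean $cs\delta\geq24k$. By Chernoff's bound, it is below $k$ with probability at most $e^{-3k}$.

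Suppose that all tickets of $I$ exist, and are confined to and wide for some $B$. Then every success draws a new round of $B$, so there are at most $|B|<k$ successes. A union bound over $k$ and $I$ shows that this happens with probability at most $\sum_{k\geq1}2^ke^{-3k}<1/2$. Otherwise, for all $k$ and $B$, at most $s-1<\gamma k$ wide tickets of type at most $k$ are confined to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
The matchable sets of copies form a matroid. Thus, for each $k$, Phase~2 accepts a maximum matchable set of copies of type at most $k$. By the deficiency form of Hall's theorem, the number of such copies that it rejects is the maximum over $B$ of the number confined to $B$, minus $(q-1)|B|$. In the event of Lemma~\ref{lem:spread}, this is at most $q\gamma k$. So the expected number of attempts is at most two. Each attempt creates $O(|T|)$ tickets, and the good tuples can be found by enumerating $(m|T|)^c$ choices. This gives the running time.

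Consider the final attempt. All $q$ copies of each surviving ticket are matched, so every $B$ confines at most $(1-\delta)|B|$ surviving tickets of Phase~1. In particular, they have an assignment, and Phase~3 preserves this property.

We claim that fewer than $k$ rounds are closed (not open) throughout stage $k$. The budgets of this stage total at most $q\gamma\cdot2qk$, so it creates at most $2q^3\gamma k$ tickets. The stages up to $k$ thus create at most $4q^3\gamma k$. By Hall's theorem, a closed round lies in a set $B$ that confines exactly $|B|$ tickets. The number of confined tickets is supermodular in $B$ and at most $|B|$, so the union $B$ of all these sets has the same property. Then $|B|\leq(1-\delta)|B|+4q^3\gamma k$, which gives $|B|\leq4k/5$.

Now let $S$ agree in $k'$ rounds at cutoff $r$, with $|S|\geq(1+\varepsilon)\ell n/k'$. When Phase~1 leaves cutoff $r$, the total $k'$-budget of $S$ is less than one. Otherwise every tuple of these $k'$ rounds would be good, including the empty one. Hence $S$ has paid more than $\lambda k'|S|/n-1$ for tickets of cutoff at most $r$ and type at most $qk'$.

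Let $k$ be the power of two with $k\leq k'<2k$. The budget of $S$ in stage $k$ includes all of these payments that went to discarded tickets. When the stage leaves cutoff $r$, one of the $k'$ rounds is open, so $S$ has less than $\delta$ left. In total, $S$ has therefore paid more than
\[
\lambda k'|S|/n-1-\delta\;\geq\;(1+\delta)\ell-1-\delta\;\geq\;\ell-1
\]
for surviving tickets of cutoff at most $r$. Lemma~\ref{lem:ticket} completes the proof.
\end{proof}

\section{Hardness of the Exact Axiom}\label{sec:hardness}
We now show that the slack cannot be removed. Both reductions start from \textsc{Vertex Cover}. A small cover corresponds to a hidden group that agrees in every round, and representing this group forces the sequence to reveal a vertex set $R$. Further groups are then forced to simulate a circuit on $R$. If $R$ is far from being a cover, the output of the circuit activates more demands on some set of rounds than this set can hold. We build the common gadgets first. The Droop case is then short, whereas the Hare case must tolerate errors in the simulation.

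\subsection{Offers}
An \emph{offer} is a pair $(N_p,K_p)$ of a \emph{support} $N_p\subseteq V$ and a set of rounds $K_p\subseteq T$. An ordered list of $\rho$ offers defines a profile with candidates $c_1,\dots,c_\rho$, $c_*$, and $f_{i,p}$ for $i\in V$ and $p\in[\rho]$. In round $j$, voter $i$ puts in position $p\leq\rho$ the candidate $c_p$ if $i\in N_p$ and $j\in K_p$, and $f_{i,p}$ otherwise. She puts $c_*$ in position $\rho+1$ and continues arbitrarily.

Given a sequence, round $j$ is a \emph{purchase} of offer $p$ if $w^j=c_p$ and $j\in K_p$. It is \emph{stray} if it is not a purchase and $w^j\neq c_*$. Let $H^j$ be the set of voters who approve $w^j$ at cutoff $\rho+1$. For a purchase, $H^j$ is the support of the offer. For a stray round, it contains at most one voter, whom we call a \emph{stray voter}.

All voters have the same \emph{mass}, at most $1/2$, and $\mu(S)$ is the mass of $S$. We normalize by $\mu(V)=|T|+1-\xi$, and set
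\[
\text{Hare: }\ \xi=1,\ \ \sigma(k')=\frac{|T|}{k'};\qquad\qquad
\text{Droop: }\ 0<\xi<1,\ \ \sigma(k')=\frac{|T|+1}{k'+1}.
\]
In both cases, a group of mass at least $\ell\sigma(k')$ that agrees in at least $k'$ rounds is owed $\ell$ rounds. The \emph{waste} of $J\subseteq T$ is $|J|-\mu(\bigcup_{j\in J}H^j)$. The waste of a disjoint union is at least the sum of the wastes.

\begin{lemma}\label{lem:offers}
Let $W$ satisfy fixed-rank-PJR with the chosen quota.
\begin{enumerate}[(i)]
\item Every set of rounds has waste less than $\xi$.
\item Let $\mu(S)\geq\ell\sigma(k')$. Suppose that, among the first $p$ offers, those whose supports contain $S$ together have at least $k'$ rounds. Then at least $\ell$ rounds $j$ have $H^j\cap S\neq\varnothing$ and are stray or purchases of one of the first $p$ offers.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(ii) is the axiom at cutoff $p$. For part~(i), let $H=\bigcup_{j\in J}H^j$. If $H=V$, the waste is at most zero. Otherwise, at cutoff $\rho+1$, the group $V\setminus H$ agrees in every round and is represented at most $|T|-|J|$ times. It thus fails the size condition for $\ell=|T|-|J|+1$. For the Hare quota, this means $\mu(H)>|J|-1$. For the Droop quota, it means $|H|\geq|J|n/(|T|+1)$, so $\mu(H)>|J|-\xi$.
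\end{proof}

\subsection{Simulating a Circuit}
Fix a graph $G$ with $\nu$ vertices and an integer $0\leq\kappa\leq\nu$. The rounds are partitioned into $K$ and $Z\neq\varnothing$, with $|K|=k$ and $|Z|=y$. Each $z\in Z$ is associated with a set $E_z$ of edges. The construction also uses an alphabet $\Sigma=\mathbb F_2^b$ and positive numbers $\tau$ and $\omega$. We require
\begin{equation}\label{eq:params}
\tau\leq\frac1{10\nu},\qquad \theta:=\sigma(k)-1\leq\frac\omega4,\qquad M:=\frac{1-(\nu-\kappa)\tau}{\theta}\in\mathbb N.
\end{equation}
The bases, tags, wire sets, and cores below are pairwise disjoint sets of voters. Any remaining voters belong to no support. All masses will be rational, and we let one voter have mass $1/Q$ for a common denominator $Q\geq2$.

\paragraph{Blocks.}
There are $t$ \emph{blocks}. Each consists of a \emph{base} of mass $M(1+\theta)$ and one \emph{tag} of mass $\tau$ for each vertex, so its mass is $M+1+\kappa\tau$. Its first offer has the base as support and $K$ as rounds. It also has a \emph{cover offer} $(z,U)$ for each $z\in Z$ and each set $U$ of endpoints of edges in $E_z$ that covers $E_z$. The support of this offer is the block without the tags of $U$, and its rounds are $K\cup\{z\}$.

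\paragraph{Nodes.}
The circuit is a directed acyclic graph whose arcs are called \emph{wires}. Every node has total degree at most $1/(8\omega)$. The sources are \emph{readers}, one for each block $a$ and vertex $v$. Every other node computes a symbol of $\Sigma$ from the symbols on its incoming wires. Each node $u$ has a number $k_u\geq k$ and, for each output $x\in\Sigma$, a set $K_u(x)$ of $k_u$ rounds. A node is \emph{plain} if $K_u(x)=K$ for all $x$. Readers are plain.

A wire $e$ has a set $V_e$ of mass $4\omega$, divided into equal parts indexed by $(\zeta,\beta)\in\Sigma\times\mathbb F_2$. Let $V_e(x)$ be the union of the parts with $\langle x,\zeta\rangle=\beta$. Then
\begin{equation}\label{eq:code}
\mu(V_e(x))=2\omega,\qquad \mu(V_e(x)\setminus V_e(x'))=\omega\quad\text{for }x\neq x'.
\end{equation}
Node $u$ has a \emph{core} of mass $\sigma(k_u)-2\omega\deg(u)$. If $u$ is not a reader, it has one offer for each tuple $(x_e)$ of inputs. With $x$ the resulting output, the offer has rounds $K_u(x)$. Its support consists of the core, the sets $V_e\setminus V_e(x_e)$ for incoming wires, and the sets $V_e(x)$ for outgoing wires.

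The reader of $(a,v)$ has two offers, built in the same way. The first is its \emph{fire} offer, which outputs a fixed nonzero symbol. In its support, a fixed part of the core of mass $\tau$ is replaced by the tag of $v$ in block $a$. The second is its \emph{default} offer, which outputs zero.

Every offer of $u$ has a support of mass $\sigma(k_u)\leq1+\theta$. The union of these supports, called the \emph{territory} of $u$, has mass at most $1+\theta+1/4+\tau\leq3/2$. The offers of the blocks are listed first, followed by those of the nodes in topological order. The construction uses a total mass of
\begin{equation}\label{eq:mass}
t(M+1+\kappa\tau)+\sum_u\sigma(k_u),
\end{equation}
which must be at most $\mu(V)$.

\paragraph{Reading a sequence.}
A block or node is \emph{bought} once for each purchase of one of its offers. An \emph{anomaly} is a stray round, a node bought at least twice, or a block bought at least $M+2$ times. A node is \emph{regular} if it is bought exactly once, and the purchased offer then defines its inputs and output. A wire is \emph{broken} if both ends are regular and the output of its tail differs from the input of its head on this wire. A block is \emph{intact} if it is bought at most $M+1$ times and no stray voter lies in it or in the territories of its readers. Let $R_a$ be the set of vertices $v$ for which the fire offer of $(a,v)$ is purchased.

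\begin{lemma}\label{lem:network}
Suppose that $G$ has a vertex cover of size at most $\kappa$, and let $W$ satisfy fixed-rank-PJR with the chosen quota.
\begin{enumerate}[(i)]
\item There are fewer than $2\xi$ anomalies and fewer than $2\xi/\omega$ broken wires.
\item Every node is bought, unless its territory contains a stray voter or one of its in-neighbors is bought at least twice.
\item The first offer of each block is purchased at least $M$ times minus the number of stray rounds. An intact block $a$ is bought exactly $M+1$ times, each time in $K$ or in a round $z$ such that $R_a$ covers $E_z$.
\item Every set $A$ of intact blocks satisfies $\sum_{a\in A}\bigl((|R_a|-\kappa)\tau-\nu\theta\bigr)<\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i)} Each anomaly has its own set of rounds, with waste at least $1/2$. Next, suppose that $s$ wires are broken, and let $J$ consist of the at most $2s$ purchases of their ends. By~\eqref{eq:code}, the two supports on a broken wire share mass $\omega$ inside $V_e$. So $J$ has waste at least $s\omega-2s\theta\geq s\omega/2$. Lemma~\ref{lem:offers}(i) gives both bounds.

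\emph{(ii)} Suppose that neither exception applies. If the node is a reader, take its default offer. Otherwise, take an offer whose inputs equal the outputs of all in-neighbors that are bought. In both cases, the support is disjoint from all purchased earlier offers of blocks and of other nodes. By Lemma~\ref{lem:offers}(ii), the node itself is bought.

\emph{(iii)} Applying Lemma~\ref{lem:offers}(ii) to the base gives the first claim. It also shows that an intact block has at least $M$ purchases of its first offer. Let $U^*$ be a vertex cover of size at most $\kappa$, and let $S$ be the block without the tags of $U^*$. For each $z\in Z$, some cover offer $(z,U)$ has $U\subseteq U^*$, and its support contains $S$. Since $\mu(S)\geq M+1$ and $\sigma(|T|)=1$, an intact block is bought at least, and hence exactly, $M+1$ times. At most one of these purchases is of a cover offer. If it occurs in a round $z\in Z$, it is of some offer $(z,U)$, and no purchase of the block contains a tag of $U$. Lemma~\ref{lem:offers}(ii) then forces the fire offer of $(a,v)$ for each $v\in U$. Thus $R_a\supseteq U$ covers $E_z$.

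\emph{(iv)} Take the $M+1$ purchases of block $a$ and one fire purchase for each vertex of $R_a$. The union of their supports has mass at most $M+1+\kappa\tau+|R_a|(1+\theta-\tau)$. Their waste is therefore at least $(|R_a|-\kappa)\tau-\nu\theta$. Sum over $A$ and apply Lemma~\ref{lem:offers}(i).
\end{proof}

\subsection{The Droop Quota}
For the Droop quota, we can make $\xi$ so small that the simulation has no errors.

\begin{theorem}\label{thm:droop}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time rule satisfies fixed-rank-PJR with the Droop quota.
\end{theorem}
\begin{proof}
Let $(G,\kappa)$ be an instance of \textsc{Vertex Cover}~\cite{Karp} with $y\geq2$ edges. Let $Z$ be its edge set and $E_z=\{z\}$. Use one block, write $R=R_1$, and put $\tau=1/(10\nu y)$, $\xi=\tau/4$, and $\omega=1/32$. Choose $\Sigma$ of polynomial size so that every symbol names an edge and every edge has a name.

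Take a polynomial-size circuit of plain nodes, with fan-in and fan-out at most two, that outputs an edge not covered by $R$ whenever there is one. Let $n_0\geq\nu$ be its number of nodes, including the readers. Choose $k+1$ as a polynomially large multiple of $10\nu y^2$ such that $\theta=y/(k+1)\leq\tau/(4n_0)$. Then~\eqref{eq:params} holds. Append to the output a path of $n_1=|T|-M-1-n_0\geq0$ nodes that copy their input. When such a node outputs the edge $z$, its rounds are $T\setminus\{z\}$.

Since $\sigma(|T|-1)=1+1/|T|$, the mass~\eqref{eq:mass} equals $|T|+\kappa\tau+n_0\theta+n_1/|T|$. We have $M\geq0.9(k+1)/y$ and $|T|\leq2(k+1)$, so $n_1/|T|\leq1-0.45/y$. Also, $\kappa\tau+n_0\theta+\xi\leq0.15/y$. The mass is thus at most $|T|+1-\xi$, as required. The profile has polynomial size.

Suppose that $G$ has a cover of size at most $\kappa$, and let $W$ satisfy the axiom. By Lemma~\ref{lem:network}, there are no anomalies or broken wires, all nodes are regular, and the block is intact. Part~(iv) gives $(|R|-\kappa)\tau<\tau/2$, so $|R|\leq\kappa$. If $R$ is not a cover, all nodes of the path output the same uncovered edge $z$. Then none of the $M+1+n_0+n_1=|T|$ purchases of the block and the nodes occurs in round $z$, which is impossible. Hence $G$ has a cover of size at most $\kappa$ if and only if the set $R$ read from $W$ is one.
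\end{proof}

\subsection{The Hare Quota}
With the Hare quota, a sequence may waste almost a whole round, which is enough to break the path above. Moreover, one block no longer creates enough excess demand. We therefore use several blocks and replace the path by layers of majority gates. This requires a gap version of \textsc{Vertex Cover}.

By the quasi-linear PCP theorem~\cite{Dinur,BS} and the degree reduction of~\cite{PY}, a 3-CNF formula of size $s$ can be transformed in polynomial time into one with $s\cdot\mathrm{polylog}(s)$ clauses of three literals, in which every variable occurs a bounded number of times. Satisfiable formulas remain satisfiable. For unsatisfiable ones, every assignment violates a constant fraction of the new clauses. The standard reduction to \textsc{Vertex Cover}, with one triangle per clause and isolated vertices as padding, gives the following form.

\begin{theorem}[\cite{Dinur,BS,PY}]\label{thm:gap}
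There are a constant $\eta\in(0,1)$ and a polynomial-time algorithm with the following property. It maps a 3-CNF formula of size $s$ to an integer $\kappa$ and a graph with $\nu=g^2\leq s\cdot\mathrm{polylog}(s)$ vertices and at most $\nu$ edges, where $g$ is even. If the formula is satisfiable, the graph has a vertex cover of size at most $\kappa$. Otherwise, every vertex cover has more than $\kappa+2\eta\nu$ vertices.
\end{theorem}

We use ETH in the form that 3-CNF formulas of size $s$ cannot be decided in time $2^{o(s)}$~\cite{IPZ}.

\begin{theorem}\label{thm:hare}
Assume ETH, and let $\alpha>0$. No rule satisfying fixed-rank-PJR runs in time $N^{O((\log N)^{1-\alpha})}$ on profiles of size $N$. In particular, no polynomial-time rule satisfies fixed-rank-PJR.
\end{theorem}
\begin{proof}
Let $(G,\kappa)$ come from Theorem~\ref{thm:gap}. Split the edges into $g$ \emph{bundles} of at most $g$ edges each. For a vertex set $R$, let $\Gamma(R)\subseteq[g]$ index the bundles that $R$ covers. Put $D=801$. The number $t$ of blocks is a sufficiently large constant that depends only on $D$ and $\eta$. Choose a constant $h$ with $t(1-\eta)^h\leq1/2$. We may assume that $g^h\geq3t+2$.

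\paragraph{Rounds and symbols.}
Let $Z=[g]^h$, so $y=g^h$, and let $E_z$ be the union of the bundles named by $z$. Thus $R$ covers $E_z$ exactly when $z\in\Gamma(R)^h$. A symbol $x$ is a binary $t\times g$ matrix, whose rows we view as sets $x_a\subseteq[g]$. Fix a set $Z(x)\subseteq Z$ of exactly $y/2$ rounds that contains $(x_a)^h$ for every row with $|x_a|\leq(1-\eta)g$. The choice of $h$ makes this possible.

\paragraph{The circuit.}
Each block $a$ has its own circuit of polynomial size, with fan-in and fan-out at most two. From the readers of the block, it computes $D$ output nodes, each holding a symbol with row $a$ equal to $\Gamma(R_a)$.

There are also $L\geq2t$ \emph{layers} of $D$ \emph{gates}. Each gate is joined to each gate of the next layer through a separate \emph{relay} node, which copies its input. A gate outputs the entrywise majority of its incoming relays, or zero in the first layer. The exception is that, for $a\leq t$, the $i$th gate of layer $a$ takes row $a$ from the $i$th output node of block $a$.

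The block circuits, the first $2t$ layers, and the relays between these layers are plain. Let $n_0$ be the number of these nodes. The other $n_1$ nodes have $K_u(x)=K\cup Z(x)$.

\paragraph{Parameters.}
Put $\tau=1/(10\nu)$ and $\omega=1/(24D)$. All degrees are at most $3D=1/(8\omega)$. Choose $k$ as a multiple of $10\nu y$, polynomial in $g$, such that
\[
\theta=y/k\leq\min\{\omega/4,\ \eta\tau/2,\ 1/n_0\}.
\]
Then~\eqref{eq:params} holds. The blocks and plain nodes have mass at most $(3t+2)k/y\leq|T|$. Let $L$ be the largest number of layers for which the mass~\eqref{eq:mass} is at most $|T|$. There are $2^{O(g)}$ offers and voters, and the profile can be built in time $2^{O(g)}$.

Suppose that $G$ has a cover of size at most $\kappa$, and let $W$ satisfy fixed-rank-PJR. We show that
\begin{equation}\label{eq:goal}
\text{some block $a$ has }|R_a|\leq\kappa+\eta\nu\text{ and }|\Gamma(R_a)|>(1-\eta)g.
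\end{equation}
Below, \emph{bounded} means at most a constant that depends only on $D$ and $\eta$, and not on $t$.

\paragraph{There are few faults.}
By Lemma~\ref{lem:network}(i), there is at most one anomaly, and fewer than $48D$ wires are broken. A voter lies in at most two territories, and no wire joins two gates. By Lemma~\ref{lem:network}(ii), at most $D+1$ nodes are irregular. They include at most two gates and at most two relays with a regular in-neighbor.

Call a relay \emph{faulty} if its in-neighbor is regular, but it is itself irregular or incident to a broken wire. There are at most $48D+2$ faulty relays. Call a gate \emph{reliable} if it is regular and has at most $200$ faulty incoming relays. The number of unreliable gates is at most $2+(48D+2)/201<200$. So, at a reliable gate beyond the first layer, all but at most $400<D/2$ relay inputs are outputs of reliable gates. This gives the following property.
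\begin{quote}
$(\ast)$ If the reliable gates of a layer agree on an entry, then the majority at every reliable gate of the next layer has this entry.
\end{quote}

Call a block $a$ \emph{sound} if it is intact, all nodes of its circuit are regular, no wire leaving them is broken, and $|R_a|\leq\kappa+\eta\nu$. An intact block that violates the last condition contributes at least $\eta\nu\tau-\nu\theta\geq\eta/20$ to the sum in Lemma~\ref{lem:network}(iv). Hence the number of unsound blocks is bounded.

\paragraph{The layers agree on one symbol.}
For large $t$, there is an index $p$ with $t\leq p<2t$ such that layers $p$ and $p+1$ and the relays between them are regular, with no broken wire between them. All gates of layer $p+1$ are then reliable and output the same symbol $x^*$. By $(\ast)$, so does every reliable gate of a later layer. Consequently, all but a bounded number of the $n_1$ non-plain nodes are regular and output $x^*$. For a sound block $a$, every reliable gate of layer $a$ outputs row $\Gamma(R_a)$. Applying $(\ast)$ again gives $x^*_a=\Gamma(R_a)$.

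\paragraph{Counting purchases.}
Suppose that~\eqref{eq:goal} fails, and let $B=K\cup Z(x^*)$. Every sound block has $\Gamma(R_a)^h\subseteq Z(x^*)$. By Lemma~\ref{lem:network}(iii), all its $M+1$ purchases lie in $B$, and every other block has at least $M-1$ purchases in $B$. The regular plain nodes and the regular nodes with output $x^*$ are also bought in $B$. Thus, for some bounded $c_0$,
\begin{equation}\label{eq:lower}
|B|\geq n_0+n_1+t(M+1)-c_0.
\end{equation}
On the other hand, put $\sigma_1=|T|/|B|\geq1$. One more layer would add mass $(D^2+D)\sigma_1$, so the choice of $L$ gives
\[
|T|<(n_0+tM)(1+\theta)+t\nu\tau+(n_1+D^2+D)\sigma_1.
\]
Divide by $\sigma_1$, and use $(1+\theta)/\sigma_1=|B|/k=1+\theta/2$ together with $n_0\theta\leq1$, $M\theta\leq1$, and $\nu\tau=1/10$. We obtain
\[
|B|<n_0+n_1+tM+0.6t+D^2+D+1.
\]
For large $t$, this contradicts~\eqref{eq:lower}, and~\eqref{eq:goal} follows.

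\paragraph{Deciding the formula.}
A set $R_a$ as in~\eqref{eq:goal} misses fewer than $\eta g\cdot g=\eta\nu$ edges. It therefore extends to a vertex cover of size at most $\kappa+2\eta\nu$. By Theorem~\ref{thm:gap}, the formula is satisfiable exactly when~\eqref{eq:goal} holds, and this can be read from $W$. Since $\log N=O(\sqrt\nu)$, a rule with the stated running time, where we may take $\alpha<1$, decides the formula in time $2^{O(\nu^{1-\alpha/2})}=2^{o(s)}$. This contradicts ETH.
\end{proof}

The same proof excludes randomized algorithms under the randomized version of ETH.

\section{Solid Coalitions without a Known Horizon}\label{sec:psc}
For solid coalitions that persist through all rounds, exponential time can be avoided with no slack. For nonempty $X\subseteq C$, let $N^j(X)$ be the set of voters who rank $X$ above $C\setminus X$ in round $j$. We call $X$ a \emph{prefix} of these voters. The axiom \emph{rank-wPSC}, with the Droop quota, concerns groups $S$ with $S\subseteq N^j(X^j)$ in every round $j$, for some sets $X^j$. If $|S|>\ell n/(|T|+1)$, it requires $w^j\in X^j$ in at least $\ell$ rounds. An \emph{online} rule knows neither the future rankings nor $|T|$.

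\begin{theorem}\label{thm:psc}
A polynomial-time online rule satisfies rank-wPSC with the Droop quota.
\end{theorem}
\begin{proof}
For each possible horizon $H$, keep a budget vector $b^H$, initially $H+1$ per voter. In round $j$, each vector with $H\geq j$ pays $n$ units. We maintain $0\leq b^H\leq b^{H+1}$ for these horizons. Call $X$ \emph{$H$-rich} if $N^j(X)$ has at least $n$ units in $b^H$. An $H$-rich set is also $(H+1)$-rich, and $C$ is always rich.

Start with $X_{j-1}=C$. For $H=j,\dots,nj$, let $X_H$ be an inclusion-minimal $H$-rich subset of $X_{H-1}$. In $b^{nj}$, every voter still has more than $n$ units. So $X_{nj}$ consists of the first choice of some voter $i^*$, and we select this candidate as $w^j$.

Call a voter \emph{$H$-safe} if all her $H$-rich prefixes contain $w^j$. Then $(H+1)$-safe voters are $H$-safe, and $i^*$ is safe for all $H$. For $H\leq nj$, the voters in $N^j(X_H)$ are $H$-safe, because $X_H$ is minimal and a voter's prefixes are nested. The $H$-safe voters thus have at least $n$ units in $b^H$.

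For $H\geq nj$, the payment vector $\pi^H$ charges $n$ to $i^*$. For $H=nj-1,\dots,j$, start from the entrywise minimum of $\pi^{H+1}$ and $b^H$. Raise it on $H$-safe voters, within $b^H$, to an integer vector $\pi^H$ of total $n$. Then
\[
b^H-\pi^H\leq\max\{0,\,b^H-\pi^{H+1}\}\leq b^{H+1}-\pi^{H+1},
\]
so the invariant is preserved. All vectors with $H\geq nj$ have made identical payments, so only $O(nj)$ vectors need to be stored. At most $nm$ sets are prefixes, so each round takes polynomial time.

Now let $H=|T|$, and suppose that a group $S$ as in the axiom has $w^j\in X^j$ in at most $\ell-1$ rounds. It starts with more than $\ell n$ units in $b^H$. As long as it has paid only in those rounds, it keeps more than $n$ units, so $X^j$ is $H$-rich. In a round with $w^j\notin X^j$, no member is then $H$-safe, and $S$ pays nothing. By induction, $S$ ends with more than $n$ units. But only $n(H+1)-nH=n$ units remain in total, a contradiction.
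\end{proof}

\section{Discussion}
Fixed-rank-PJR can always be satisfied, even with the Droop quota, but the cost of finding a sequence depends on the size condition. Any constant slack permits polynomial expected time, the Hare quota does not under ETH, and the Droop quota is NP-hard.

We have not determined the exact complexity for the Hare quota. Our lower bound is quasi-polynomial, while the best upper bound we know remains the exponential one of~\cite{HST}. The reduction is not polynomial because every layer must carry a symbol of $\Theta(\sqrt\nu)$ bits. Is the problem NP-hard, or is there a quasi-polynomial algorithm? Our reductions also rely on groups that are owed many rounds and need not be solid, so they leave open the complexity of exact fixed-rank-JR and fixed-rank-PSC. Finally, we have not derandomized Theorem~\ref{thm:ptas}.

\end{document}
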